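\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{Uniqueness and nonuniqueness of globally positive solutions of linear parabolic equations on nonsmooth bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper asks how much regularity of a bounded domain $\Omega\subset\R^n$ is needed for the equation
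\begin{equation*}
u_t=\diver\bigl(A(t,x)\nabla u+b_1(t,x)u\bigr)+b_2(t,x)\cdot\nabla u+a_0(t,x)u,
\quad t\in\R,\ x\in\Omega,\tag{E}
\end{equation*}
with the boundary condition
\begin{equation*}
u(t,x)=0,\quad t\in\R,\ x\in\partial\Omega,\tag{BC}
\end{equation*}
to have exactly one positive solution defined for all times, up to a constant factor. The coefficients are bounded and measurable, and $A$ is uniformly elliptic. Nothing is assumed about the size of the solution as $t\to-\infty$. Our main result (Theorem~\ref{main}) gives uniqueness in each of the following cases:
\begin{itemize}
\item $\partial\Omega$ is locally the graph of a continuous function;
\item the quasihyperbolic distance in $\Omega$ satisfies an integrability condition, which holds for instance in all John domains;
\item $n=2$, only $a_0$ depends on $t$, and $\Omega$ is arbitrary.
\end{itemize}
Both restrictions in the last case are necessary. For every $n\ge3$ there is a bounded domain on which the heat equation has infinitely many linearly independent globally positive solutions (Theorem~A). In the plane, uniqueness can fail when $A$ depends on $t$, even if $\partial\Omega$ is Lipschitz away from a single point (Theorem~B).

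J. Mierczy\'nski~\cite{M} proved uniqueness for domains of class $C^2$ and equations in which only the zero order coefficient depends on time. The case $n=1$ goes back to S.-N. Chow, K. Lu and J. Mallet-Paret~\cite{CLM}. The equations of~\cite{M} can be written in the form (E), so our results show that \emph{Mierczy\'nski's theorem extends to all bounded domains in $\R^n$ if and only if $n\le2$}.

After the papers~\cite{HP,P}, J. H\'uska, P. Pol\'a\v{c}ik and M. V. Safonov~\cite{HPS} proved uniqueness for measurable coefficients on Lipschitz domains; this is still the version used in the recent work~\cite{BNR}. H\'uska~\cite{H1,H2} treated arbitrary bounded domains, but obtained uniqueness only among solutions growing at most exponentially as $t\to-\infty$. We remove this restriction in the three cases above and show that in general it cannot be removed. As far as we know, neither was known before.

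For time-independent operators, closely related estimates on rough domains are known as intrinsic ultracontractivity or the parabolic boundary Harnack principle. See Ba\~nuelos~\cite{B}, Bass and Burdzy~\cite{BB}, who allow domains above very irregular graphs, Aikawa~\cite{Ai}, and De Silva and Savin~\cite{DS}, who treat H\"older graphs of exponent $\alpha>1/2$, and of any exponent for the heat equation. For the heat equation in planar domains of finite area see \cite{BD} and \cite[Thm.~1.4, Ex.~1.5]{MM}. We borrow several ideas from this literature and indicate them where they are used. We do not treat nondivergence equations with measurable leading coefficients, and we do not characterize all domains on which uniqueness holds.

Section~\ref{basic} collects standard facts and gives a short proof of H\'uska's conditional result. Section~\ref{positive} shows that in our three cases every globally positive solution satisfies his growth condition. In the first two cases it also establishes uniform focusing and exponential separation. The two counterexamples are constructed in the Appendix.

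\section{Basic properties of solutions}\label{basic}

We assume $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A|,|b_1|,|b_2|,|a_0|\le\Lambda$. The matrix $A$ need not be symmetric. The norm of $L^2(\Omega)$ is written $\norm{\cdot}$, and functions in $H^1_0(\Omega)$ are extended by zero. Put
\[
\fa_t(u,v)=\int (A\nabla u+b_1u)\cdot\nabla v-(b_2\cdot\nabla u+a_0u)v .
\]
A \emph{solution} on an interval $J$ is a function $u\in C(J,L^2(\Omega))\cap L^2_{\rm loc}(J,H^1_0(\Omega))$ with $\langle u_t,v\rangle+\fa_t(u,v)=0$ for all $v\in H^1_0(\Omega)$. It is \emph{global} if $J=\R$. The letters $C,c$ denote positive constants that do not depend on the time variables nor, unless we say so, on the solution.

Fix a ball $B_0=B(x_0,r_0)$ with $r_0\le1/2$ and $B(x_0,4r_0)\subset\Omega$, and write $m_u(t)=\inf_{B_0}u(t)$. We use the following classical facts; see Aronson~\cite{Ar}.

The solution operators $U(t,s)$, $t\ge s$, preserve positivity and have kernels with Gaussian upper bounds. In particular, for $t>s$ they map $L^2$ into $L^\infty$ and are compact on $L^2$. After reversal of time, their adjoints are the solution operators of an equation of the same class. Solutions satisfy
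\begin{equation}\label{energy}
\tfrac{d}{dt}\norm{u}^2\le-\Lambda^{-1}\norm{\nabla u}^2+C\norm{u}^2 .
\end{equation}

A nonnegative solution on $[t-r_0^2,\infty)$ satisfies the Harnack inequality
\begin{equation}\label{harnack0}
\sup_{B(x,r)}u(t)\le C\inf_{B(x,r)}u(t+r^2)\quad\text{if }B(x,2r)\subset\Omega .
\end{equation}
Chaining interior Harnack inequalities from a compact set $K\subset\Omega$ to $B_0$, then inside $B_0$, and then back to $K$, one gets
\begin{equation}\label{harnack}
\sup_K u(t)\le C_Ke^{\omega(t'-t)}\inf_Ku(t'),\qquad t'\ge t+1,
\end{equation}
where $\omega>0$ \emph{does not depend on $K$}. Also, a nonnegative global solution is either positive in $\R\times\Omega$ or identically zero.

Finally, let $r\le1$ and $E\subset B(x,r)$ with $|E|\ge\frac12|B(x,r)|$. The solution of the Dirichlet problem in $B(x,4r)$ with $v(t)=\one_E$ satisfies
\begin{equation}\label{lower}
v(t+r^2)\ge c_0\quad\text{on }B(x,2r),\qquad c_0=c_0(n,\Lambda)>0 .
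\end{equation}
Hence $p_s(t):=U(t,s)\one_{B_0}$ satisfies
\begin{equation}\label{plower}
p_s(t)\ge c_Ke^{-\omega(t-s)}\quad\text{on }K,\qquad t\ge s+2 .
\end{equation}

For a compact set $K$ with $B_0\subset K\subset\Omega$ and for $M>0$, let $V(t,s)$ be the solution operator obtained by replacing $a_0$ with $a_0-M\one_K$. It decreases when $K$ or $M$ increases. By the Sobolev and H\"older inequalities, $\int_{\Omega\setminus K}f^2\le C|\Omega\setminus K|^\alpha\norm{\nabla f}^2$ on $H^1_0(\Omega)$ for some $\alpha>0$. The energy inequality therefore shows that, given $\mu$,
\begin{equation}\label{V}
\norm{V(t,s)}\le e^{-\mu(t-s)}\quad\text{for all sufficiently large $K$ and $M$.}
\end{equation}
If $\mu>\omega$ and $u\ge0$ is a solution on $[s-1,\infty)$, then Duhamel's formula and \eqref{harnack} give, for $t\ge s$,
\begin{equation}\label{duhamel}
\norm{u(t)-V(t,s)u(s)}=M\Bigl\lVert\int_s^tV(t,\sigma)\one_Ku(\sigma)\,d\sigma\Bigr\rVert\le C\,m_u(t+1).
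\end{equation}

We call a nonnegative global solution \emph{tame} if $\norm{u(t)}\le Ce^{\gamma|t|}$ for $t\le0$, with constants that may depend on $u$.

\begin{lemma}\label{tame}
For a nonnegative global solution $u$ the following are equivalent:
\begin{description}
\item{\em(i)} $u$ is tame;
\item{\em(ii)} for some $K,M$ and every $t$, $V(t,s)u(s)\to0$ in measure as $s\to-\infty$;
\item{\em(iii)} $\norm{u(t)}\le Cm_u(t+1)$ for all $t$, with $C$ possibly depending on $u$.
\end{description}
\end{lemma}
\begin{proof}
By \eqref{V} with $\mu>\gamma$, (i) implies (ii). Property (ii) survives enlarging $K$ and $M$, so it implies (iii) by \eqref{duhamel} and Fatou's lemma. By \eqref{harnack}, (iii) implies (i).
\end{proof}

The next statement is essentially due to H\'uska~\cite{H1}. We prove it in the form we need.

\begin{proposition}\label{huska}
On any bounded domain there is a positive tame solution $P$, and every tame solution is a multiple of $P$.
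\end{proposition}
\begin{proof}
Fix $K,M$ such that \eqref{V} holds with some $\mu>\omega$. We claim that
\begin{equation}\label{dom}
\norm{U(t,s)}\le C\norm{p_s(t)},\qquad t\ge s+2 .
\end{equation}
Let $f\ge0$ and $w(\sigma)=V(\sigma,s+2)U(s+2,s)f$. By \eqref{V} and $L^2$--$L^\infty$ smoothing, $w(\sigma)\le Ce^{-\mu(\sigma-s)}\norm f$. By \eqref{plower}, $\one_Kw(\sigma)\le Ce^{-(\mu-\omega)(\sigma-s)}\norm f\,p_s(\sigma)$. Thus
\[
U(t,s)f=w(t)+M\int_{s+2}^tU(t,\sigma)\one_Kw(\sigma)\,d\sigma\le w(t)+C\norm f\,p_s(t).
\]
Since $\norm{w(t)}\le C\norm f\norm{p_s(t)}$ by \eqref{plower}, the claim follows.

For $s+1\le t\le-2$, the inequalities \eqref{duhamel}, \eqref{plower} and \eqref{harnack} give
\[
\norm{p_s(t)}\le Ce^{-\mu(t-s)}+Cm_{p_s}(t+1)\le Cm_{p_s}(t+1)\le Ce^{\omega|t|}\norm{p_s(0)} .
\]
By compactness of the operators $U(t,t-1)$, along some sequence $s\to-\infty$ the functions $p_s(t)/\norm{p_s(0)}$ converge in $L^2$, for every $t$, to a tame solution $P$ with $\norm{P(0)}=1$.

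Now let $u$ be tame and $s\le-2$. By \eqref{dom} and Lemma~\ref{tame},
\[
\norm{u(0)}\le C\norm{p_s(0)}\norm{u(s-1)}\le C\norm{p_s(0)}\,m_u(s).
\]
As $u(t)\ge m_u(s)p_s(t)$ for $t\ge s$, we obtain in the limit $u\ge c\norm{u(0)}P$, with $c=c(u)>0$. Let $\kappa$ be the largest number with $u\ge\kappa P$. Applying the last inequality to the tame solution $u-\kappa P$, we see that it vanishes at $t=0$, and hence identically.
\end{proof}

\section{Positive solutions}\label{positive}

Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. Let $k(x)$ be the quasihyperbolic distance from $x_0$ to $x$, that is, the distance in the metric $|dx|/\delta(x)$. We consider two conditions on $\Omega$.
\begin{description}
\item{(S)} For each $z\in\partial\Omega$ there are $R>0$ and $v\in\R^n$ such that $\overline{B(z,R)}+v\subset\Omega$ and $(\Omega\cap B(z,R))+\tau v\subset\Omega$ for $0\le\tau\le1$.
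\item{(Q)} $\sum_{N\ge1}|\{k>N\}|^{2/n}<\infty$.
\end{description}
Condition (S) holds if near each boundary point $\Omega$ is, in suitable coordinates, the region above the graph of a continuous function. No modulus of continuity is required. Condition (Q) holds if $k\in L^p(\Omega)$ for some $p>n/2$, in particular in John domains~\cite{St}. For $n=2$ it says that $k\in L^1(\Omega)$.

Under (S), Harnack chains inside $\Omega$ may be very long. Following \cite{BB,DS}, we use instead balls in which the complement of $\Omega$ has small capacity. The next lemma is a counterpart, for time-dependent coefficients, of a lemma proved in \cite[Sect.~4]{DS} for the heat equation.

Call $B(x,r)$ \emph{$\eta$-free} if there is $\zeta\in H^1(B)$, where $B=B(x,4r)$, such that $0\le\zeta\le1$,
\[
\int_B|\nabla\zeta|^2+r^{-2}(1-\zeta)^2\le\eta r^{n-2},
\]
and $\zeta\xi\in H^1_0(\Omega\cap B)$ for every bounded $\xi\in H^1_0(B)$.

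\begin{lemma}\label{step}
There are $\eta,c_1>0$, depending only on $n$ and $\Lambda$, with the following property. Let $B(x,r)$ be $\eta$-free, $r\le1$, $|x'-x|\le r$, and let $u\ge0$ be a solution on $[t,\infty)$. If $u(t)\ge1$ on at least half of $B(x,r)$, then $u(t+r^2)\ge c_1$ on at least half of $B(x',r)$.
\end{lemma}
\begin{proof}
Extend the equation outside $\Omega$ by the heat equation, and rescale so that $r=1$ and $t=0$. Put $E=\{u(0)\ge1\}\cap B(x,1)$ and $D=\Omega\cap B$. Let $v$ and $w$ solve the Dirichlet problems in $B$ and in $D$, respectively, with initial value $\one_E$. For $0\le t\le1$ we have $0\le w\le u$ and $w\le v\le C$. Moreover $\int_0^1\norm{\nabla v}^2dt\le C$, where norms are now taken over $B$.

The bounded function $z=\zeta v-w$ belongs to $L^2((0,1),H^1_0(D))$. For bounded $\xi\in H^1_0(D)$,
\begin{align*}
\langle z_t,\xi\rangle+\fa_t(z,\xi)&=\fa_t(\zeta v,\xi)-\fa_t(v,\zeta\xi)\\
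&=\int vA\nabla\zeta\cdot\nabla\xi-\xi\,(A\nabla v+b_1v+b_2v)\cdot\nabla\zeta .
\end{align*}
Taking $\xi=z$, which is justified by Steklov averaging, we obtain
\[
\tfrac d{dt}\norm z^2\le C\norm z^2+C\norm{\nabla\zeta}^2+C\norm{\nabla\zeta}(1+\norm{\nabla v}).
\]
Since $\norm{z(0)}^2\le\eta$, it follows that $\norm{z(1)}^2\le C\eta^{1/2}$, and so $\norm{v(1)-w(1)}\le C\eta^{1/4}$. By \eqref{lower} and Chebyshev's inequality, $w(1)\ge c_0/2$ on at least half of $B(x',1)$ if $\eta$ is small.
\end{proof}

\begin{lemma}\label{poincare}
Assume {\em(S)} or {\em(Q)}. There are $T\ge4$, $\beta>0$ and a summable sequence $(\varepsilon_N)$ such that every solution $u\ge0$ on $[s,\infty)$ satisfies
\begin{equation}\label{sp}
\norm{u(t)}^2\le\varepsilon_N\norm{\nabla u(t)}^2+e^{\beta N}m_u(s+T)^2
\end{equation}
for a.e.\ $t\in(s+1,s+2)$ and all $N\ge N_0$. The constants depend only on $\Omega$, $B_0$ and $\Lambda$.
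\end{lemma}
\begin{proof}
Write $m=m_u(s+T)$.

Assume (S) and take $T=4$. Choose finitely many $z_i,R_i,v_i$ as in (S) such that the balls $B(z_i,R_i/2)$ cover $\partial\Omega$. Let $K\subset\Omega$ be a compact set containing $B_0$, the set $\overline\Omega\setminus\bigcup_iB(z_i,R_i/2)$, and all the balls $B(z_i,R_i)+v_i$. We claim that for small $r$ and each $B=B(x,4r)$,
\begin{equation}\label{local}
\int_Bu(t)^2\le Cr^2\int_B|\nabla u(t)|^2+e^{C/r}m^2r^n .
\end{equation}
If $B\cap\Omega\subset K$, this follows from \eqref{harnack}. Otherwise $B\subset B(z_i,R_i)$ for some $i$. Let $\kappa$ be the mean of $u(t)$ over $B$. By Poincar\'e's inequality,
\[
\int_B(u(t)-\kappa)^2\le Cr^2\int_B|\nabla u(t)|^2 .
\]
So \eqref{local} holds unless $r^2\int_B|\nabla u(t)|^2<\eta'\kappa^2r^n$, where $\eta'$ is a small constant. In that case $u(t)\ge\kappa/2$ on at least half of $B(x,r)$, and the function $\zeta=\min\{1,u(t)/\kappa\}$ shows that $B(x,r)$ is $\eta$-free. Since $(\Omega\cap B)+\tau v_i\subset\Omega$, translating $\zeta$ shows that all the balls $B(x+\tau v_i,r)$, $0\le\tau\le1$, are $\eta$-free.

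Apply Lemma~\ref{step} $L=\lceil|v_i|/r\rceil$ times along this segment. This takes time $Lr^2\le1$ and ends in $K$. Therefore
\[
c_1^L\kappa/2\le\sup_Ku(t+Lr^2)\le Cm,
\]
and \eqref{local} follows again. Summing \eqref{local} over a covering of $\Omega$ with bounded overlap, with $r=1/N$, gives \eqref{sp} with $\varepsilon_N=CN^{-2}$.

Assume (Q). Join $x_0$ to a point $x$ by a quasihyperbolic geodesic~\cite{GO}. Mark on it points $x_0,x_1,\dots,x_L=x$, where $L=\lceil4k(x)\rceil$ and $k(x_i)=i/4$ for $i<L$. The ball $B(x_i,\delta(x_i)/2)$ contains $x_{i-1}$ and lies in $\{k>i/4-2\}$. Hence
\[
\sum_{i=1}^L\delta(x_i)^2\le C\sum_{i\ge1}|\{k>i/4-2\}|^{2/n}=:T_0<\infty .
\]
Take $T=T_0+4$. Applying \eqref{harnack0} in these balls and then \eqref{harnack}, we get $u(t,x)\le e^{C(k(x)+1)}m$. So $f=(u(t)-e^{C(N+1)}m)_+$ vanishes outside $\{k>N\}$. The Faber--Krahn inequality gives $\norm f^2\le C|\{k>N\}|^{2/n}\norm{\nabla u(t)}^2$, and \eqref{sp} follows.
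\end{proof}

\begin{proposition}\label{carleson}
Assume {\em(S)} or {\em(Q)}. Every solution $u\ge0$ on $[s,\infty)$ satisfies
\[
\norm{u(s+2)}\le C\,m_u(s+T).
\]
\end{proposition}
\begin{proof}
We may assume $m=m_u(s+T)>0$. Put $y=\norm u^2/m^2$. Choose $N_1\ge N_0$ so large that $4\Lambda\beta\sum_{N\ge N_1}\varepsilon_N<1$ and that the constant in \eqref{energy} is at most $1/(4\Lambda\varepsilon_N)$ for all $N\ge N_1$. For such $N$, \eqref{energy} and \eqref{sp} give, a.e.\ on $(s+1,s+2)$,
\[
(\log y)'\le-\frac1{4\Lambda\varepsilon_N}\quad\text{whenever }y\ge2e^{\beta N}.
\]
Thus $y$ decreases while it exceeds $2e^{\beta N_1}$, and it crosses $[2e^{\beta N},2e^{\beta(N+1)}]$ in time at most $4\Lambda\beta\varepsilon_N$. These times add up to less than $1$, so $y(s+2)\le2e^{\beta N_1}$.
\end{proof}

As a by-product, the uniform focusing property of~\cite{M}, the Harnack inequality for quotients of~\cite{HPS}, and exponential separation all extend to these domains.

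\begin{theorem}\label{focus}
Assume {\em(S)} or {\em(Q)}.
\begin{description}
\item{\em(i)} If $u,v$ are nonzero nonnegative solutions on $[s,\infty)$, then
\[
\sup_\Omega\frac{u(t)}{v(t)}\le C\inf_\Omega\frac{u(t)}{v(t)},\qquad t\ge s+2T .
\]
\item{\em(ii)} There is $\gamma>0$ such that for all $s\in\R$ and $f\in L^2(\Omega)$ there is $\alpha\in\R$ with
\[
|U(t,s)f-\alpha P(t)|\le Ce^{-\gamma(t-s)}\frac{\norm f}{\norm{P(s)}}P(t)\quad\text{in }\Omega,\qquad t\ge s+2T .
\]
\end{description}
\end{theorem}
\begin{proof}
Put $t_1=s+2T$ and $p=p_{s+T}(t_1)$. For $g\ge0$, Proposition~\ref{carleson} applied to the adjoint equation gives
\[
\norm{U(t_1,t_1-2)^*g}\le C\int_{B_0}U(t_1,s+T)^*g=C\int_\Omega gp .
\]
By duality, $|U(t_1,t_1-2)f|\le C\norm f\,p$ for all $f\in L^2(\Omega)$. Together with Proposition~\ref{carleson} this yields, for every solution $u\ge0$ on $[s,\infty)$,
\[
m_u(s+T)\,p\le u(t_1)\le C\norm{u(s+2)}\,p\le C\,m_u(s+T)\,p .
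\]
This proves (i) for $t=t_1$, and positivity of $U$ extends it to later times.

For (ii), let $u(t)=U(t,s)f$. We have $|u(t_1)|\le C\norm f\,p$ and $P(t_1)\ge m_P(s+T)\,p\ge c\norm{P(s)}\,p$. So $|u/P|\le C\norm f/\norm{P(s)}$ at time $t_1$. If $a\le u/P\le b$ at some time, apply (i) to the pairs $(u-aP,P)$ and $(bP-u,P)$. This shows that the oscillation of $u/P$ is reduced by a fixed factor after time $2T$. The ranges of $u(t)/P(t)$ are nested, so they shrink exponentially to a point $\alpha$.
\end{proof}

We turn to arbitrary planar domains. Let $n=2$ and let $A,b_1,b_2$ be independent of $t$. Let $\fa$ be the form $\fa_t$ with $a_0$ omitted. Fix $\kappa>0$ so large that
\[
\fb(w,v):=\fa(v,w)+\kappa\int vw
\]
is coercive. Define $\G f\in H^1_0(\Omega)$ by $\fb(\G f,v)=\int fv$ for all $v\in H^1_0(\Omega)$. By \cite[Ch.~8]{GT}, $\G$ preserves positivity, $\G f$ is continuous in $\Omega$, and $\norm{\G f}_\infty\le C\norm f$. Put $\varphi=\G\one_{B_0}$, a bounded positive function.

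The following lemma says, in the language of \cite{MM}, that the constant $1$ is a semismall perturbation. Its proof is an analytic version of the level set argument of Cranston and McConnell~\cite{CM}.

\begin{lemma}\label{small}
For each $\varepsilon>0$ we have $\G(\varphi\one_{\Omega\setminus K})\le\varepsilon\varphi$ for all sufficiently large compact sets $K\subset\Omega$.
\end{lemma}
\begin{proof}
Extend the coefficients to a disc containing $\overline\Omega$, and let $H$ solve $\fb(H,v)=\int v$ with zero boundary values on that disc. Then $H$ is continuous and $c\le H\le C$ on $\overline\Omega$. Both $H$ and $\varphi$ are supersolutions for $\fb$ in $\Omega$. We use two facts.

(a) If $f\ge0$ vanishes outside $E$, $Z\in H^1(\Omega)$ is a nonnegative supersolution, and $\G f\le Z$ on $E$, then $\G f\le Z$ in $\Omega$. Indeed, $v=(\G f-Z)_+$ satisfies $\fb(v,v)\le\int fv=0$.

(b) If $D\subset\Omega$ is open, $0\le z\in H^1_0(D)$, and $\fb(z,v)\le\int v$ for $0\le v\in H^1_0(D)$, then $z\le C|D|$. Indeed, coercivity and the Faber--Krahn inequality give $\norm z\le C|D|^{3/2}$. Now apply \cite[Thm.~8.15]{GT} after rescaling $D$ to unit area.

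For $j\ge1$ put $q_j=2^j\varphi/H$ and
\[
E_j=\{1<q_j\le2\},\quad D_j=\{\tfrac13<q_j<3\},\quad w=\G\one_{E_j},\quad S=\sup_{E_j}w/H ,
\]
discarding those $j$ for which $E_j$ is empty. By (a), $w\le SH$ and $w\le S2^j\varphi$, that is, $w/H\le S\min\{1,q_j\}$. Outside $D_j$ we have $\min\{1,q_j\}\le(1+q_j)/4$. So the positivity set of
\[
z=\bigl(w-\tfrac14S(H+2^j\varphi)\bigr)_+
\]
lies in $D_j$, and (b), applied on that set, gives $z\le C|D_j|$. On $E_j$ this yields $w/H\le\frac34S+C|D_j|$. Hence $S\le C|D_j|$, and
\[
\G(\varphi\one_{E_j})\le C2^{-j}w\le C|D_j|\,\varphi .
\]
Each point lies in at most four of the sets $D_j$, so $\sum_j|D_j|<\infty$. Summing over $j>J$, with $J$ large, we get $\G(\varphi\one_{\{q_J\le1\}})\le\varepsilon\varphi/2$.

On $F=\{q_J>1\}\setminus K$ we have $\varphi\ge c2^{-J}$, while $\norm{\G(\varphi\one_F)}_\infty\le C|\Omega\setminus K|^{1/2}$. By (a), $\G(\varphi\one_F)\le C2^J|\Omega\setminus K|^{1/2}\varphi$. This is at most $\varepsilon\varphi/2$ for large $K$.
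\end{proof}

\begin{proposition}\label{plane}
If $n=2$ and $A,b_1,b_2$ do not depend on $t$, then every nonnegative global solution is tame.
\end{proposition}
\begin{proof}
Put $\gamma=\Lambda+1/\inf_{B_0}\varphi$. Testing the equation with $\varphi$ gives
\[
\frac d{dt}\int u\varphi=-\int_{B_0}u+\int(\kappa+a_0)u\varphi\ge-\gamma\int u\varphi .
\]
So $\int u(s)\varphi\le e^{\gamma(t-s)}\int u(t)\varphi$ for $s\le t$.

Take $M>\kappa+\Lambda+\gamma$ and $\varepsilon=1/(2M)$, and choose $K$ by Lemma~\ref{small}. The function $W=\varepsilon\varphi+\G(\varphi\one_{\Omega\setminus K})$ satisfies $\varepsilon\varphi\le W\le2\varepsilon\varphi$. Therefore $\fb(W,v)\ge M\int_{\Omega\setminus K}Wv$ for $v\ge0$. For $v(t)=V(t,s)u(s)$ we obtain
\[
\frac d{dt}\int vW=-\fb(W,v)+\int(\kappa+a_0-M\one_K)vW\le(\kappa+\Lambda-M)\int vW .
\]
Consequently
\[
\int\varphi\,V(t,s)u(s)\le2e^{(\kappa+\Lambda+\gamma-M)(t-s)}\int u(t)\varphi\longrightarrow0\qquad(s\to-\infty),
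\]
and Lemma~\ref{tame} applies.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain. Assume that $\Omega$ satisfies {\em(S)}, or that $\Omega$ satisfies {\em(Q)}, or that $n=2$ and $A,b_1,b_2$ do not depend on $t$. Then the global solutions of {\em(E)+(BC)} of constant sign form a one-dimensional vector space.
\end{theorem}
\begin{proof}
Let $u\ge0$ be a global solution. Under (S) or (Q), Proposition~\ref{carleson} and \eqref{harnack} give $\norm{u(t)}\le Cm_u(t+T-2)\le Ce^{\omega|t|}m_u(T)$ for $t\le0$, so $u$ is tame. In the planar case $u$ is tame by Proposition~\ref{plane}. It remains to apply Proposition~\ref{huska}.
\end{proof}

\section*{Appendix: Domains without uniqueness}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{TA}
For each $n\ge3$ there is a bounded domain $\Omega\subset\R^n$ on which the Dirichlet problem for $u_t=\Delta u$ has a positive global solution that is not tame. This solution is bounded on $[t,\infty)\times\Omega$ for every $t$, and its time translates span an infinite-dimensional space.
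\end{TA}

The domain is a folded tube, and the solution is a pulse that has been travelling along it since $t=-\infty$. Bounded domains in $\R^3$ in which conditioned Brownian motion has infinite expected lifetime go back to~\cite{CM}. Burdzy and Salisbury~\cite{BS} found that concentration of passage times in thin unbounded tubes produces minimal parabolic functions that are not time-homogeneous. We use the same mechanism. The additional task is to keep the domain bounded and the solution bounded at each fixed time.

\begin{proof}
It suffices to treat $n=3$. For $n>3$, take the product of the domain with a cube and multiply by the principal solution on the cube.

\emph{Step 1: the domain.} Let $\rho_k=2^{-k}$ and $S_k=(0,1)^2\times(1-2\rho_k,1-\rho_k)$ for $k\ge1$. The planes $x_2\in\rho_k\mathbb Z$ cut $S_k$ into $2^k$ open \emph{rows} of length $1$, whose cross-section is a square of side $\rho_k$. List all rows as $R_1,R_2,\dots$, slab after slab, with $x_2$ increasing in odd slabs and decreasing in even ones. Consecutive rows then share part of a wall. In it we open a square window whose side is the width of $R_{i+1}$. The window between $R_i$ and $R_{i+1}$ is placed at the end $x_1=1$ if $i$ is odd, and at the end $x_1=0$ if $i$ is even. Let $\Omega\subset(0,1)^3$ be the union of the open rows and windows.

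Let $\Sigma_k$ be the cross-section $x_1=\frac12$ of the first row of $S_k$, let $y_k$ be its centre, and let $\Omega_k$ be the part of $\Omega$ beyond $\Sigma_k$. On a cross-section, $\chi$ denotes the principal Dirichlet eigenfunction of the square, with maximum $1$. Let $\lambda_0$ and $\phi>0$ be the principal eigenvalue and eigenfunction of $\Omega$, and let $p(r,y,x)$ be its Dirichlet heat kernel. Below, $k\ge k_0$ with $k_0$ large and fixed.

Let $X$ be Brownian motion with generator $\Delta$, $\zeta$ its exit time from $\Omega$, and $H_k$ its hitting time of $\Sigma_k$. Every point of $S_j$ is within distance $C\rho_j$ of a square of side $\rho_j$ contained in $\partial\Omega$. So from any point of $\Omega_k$ the motion leaves $\Omega$ within time $4^{-k}$ with probability at least $c$. Hence, for some $\theta\in(0,1)$,
\begin{equation}\label{expmom}
\EE_y\exp\bigl(\theta4^k(H_k\wedge\zeta)\bigr)\le2,\qquad y\in\Omega_k .
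\end{equation}

\emph{Step 2: transmission through a slab.} For $|\sigma|\le\theta4^k$ and $y\in\Omega_k$ put
\[
h_\sigma(y)=\EE_y\bigl[e^{\sigma H_k}\phi(X_{H_k});\,H_k<\zeta\bigr].
\]
This is a bounded positive solution of $-\Delta h=\sigma h$ in $\Omega_k$ that vanishes on the walls. Optional stopping gives $h_{\lambda_0}=\phi$. Put $\kappa=\kappa_k(\sigma)=(2\pi^24^k-\sigma)^{1/2}$, which is comparable to $2^k$. We claim that, uniformly in $\sigma$ and $y\in\Sigma_{k+1}$,
\begin{equation}\label{trans}
h_\sigma(y)=\phi(y_k)\chi(y)\exp\bigl(-2^k\kappa_k(\sigma)+O(2^k)\bigr).
\end{equation}

Call a cross-section of a row of width $\rho$ \emph{inner} if it is at distance at least $3\rho$ from both ends. The boundary Harnack principle~\cite{An}, applied in a box, shows that on an inner section $\phi$ is comparable to $\chi$ times its value at the centre. The same holds for $h_\sigma$ on inner sections at distance at least $\rho$ from $\Sigma_k$. By \eqref{expmom} and the strong Markov property, beyond any inner section $h_\sigma$ is at most twice its supremum on that section.

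Consider a row of $S_k$ other than the first. Put $\rho=\rho_k$, and let $\xi\in(0,1)$ be the coordinate along the row that increases away from $\Sigma_k$. Let $g(\xi)$ be the mean of $h_\sigma\chi$ over the section. Then $g>0$ and $g''=\kappa^2g$ on $(\rho,1-\rho)$. With $a=3\rho$ and $b=1-3\rho$, the preceding remarks give $g(b)\le C_1g(\xi)$ for $a\le\xi\le b$. Comparison on $(a,1-\rho)$ gives
\[
g(b)\ge g(a)\frac{\sinh(2\kappa\rho)}{\sinh(\kappa(1-4\rho))}\ge ce^{-\kappa}g(a).
\]
On $(a,b)$ we have $g(\xi)\le g(a)e^{-\kappa(\xi-a)}+g(b)e^{-\kappa(b-\xi)}$. Take $\xi=b-L\rho$, with a constant $L$ such that $C_1e^{-\kappa L\rho}\le\frac12$. This gives $g(b)\le Ce^{-\kappa}g(a)$.

So each of these $2^k-1$ rows multiplies the central value of $h_\sigma$ by $e^{-\kappa+O(1)}$. By Harnack's inequality, each passage through a window contributes $e^{O(1)}$, and the two half-rows next to $\Sigma_k$ and $\Sigma_{k+1}$ contribute $e^{O(2^k)}$. Finally, at the point of the axis at distance $\rho$ beyond $\Sigma_k$, $h_\sigma$ is comparable to $\phi(y_k)$. The upper bound comes from \eqref{expmom}. The lower bound holds because $X$ reaches the middle part of $\Sigma_k$ within time $\rho^2$, without being killed, with probability at least $c$. This proves \eqref{trans}.

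Taking $\sigma=\lambda_0$ and iterating, we also get
\begin{equation}\label{philow}
\phi\ge e^{-C4^k}\chi\quad\text{on }\Sigma_k .
\end{equation}

\emph{Step 3: passage times.} Let $\PP^\phi$ be the law of the Doob transform of $X$ by $\phi$. Its transition probabilities are $q(r,y,x)\phi(x)\,dx$, where $q(r,y,x)=e^{\lambda_0r}p(r,y,x)/\phi(y)$. For $y\in\Sigma_{k+1}$ and $|s|\le\theta4^k/2$ we have $\EE^\phi_ye^{sH_k}=h_{\lambda_0+s}(y)/h_{\lambda_0}(y)$, and $H_k<\infty$ almost surely. Put $\tau=1/(2\sqrt2\,\pi)$. By \eqref{trans} and Taylor's formula,
\[
\log\EE_y^\phi e^{s(H_k-\tau)}\le C(s^24^{-k}+2^k).
\]
Choosing $s=\pm\epsilon4^k\min\{\delta,1\}$ with $\epsilon$ small, we obtain for all $\delta>0$
\begin{equation}\label{chernoff}
\PP_y^\phi(|H_k-\tau|>\delta)\le2\exp\bigl(-c4^k\min\{\delta,\delta^2\}+C2^k\bigr).
\end{equation}

Now start the transformed process at $y_N$ at time $-N\tau$. For $k_0\le j\le N$, let $T_j$ be the time at which it first reaches $\Sigma_j$. Then $T_j+j\tau=\sum_{i=j}^{N-1}(T_i-T_{i+1}-\tau)$. Given $a\ge1$, apply \eqref{chernoff} to the $i$-th term with $\delta_i=a2^{-(i-j)/4}$. We have $\sum\delta_i\le7a$, and the $i$-th exponent is at most $-ca4^j2^{i-j}$ because $k_0$ is large. Hence, uniformly in $N$,
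\begin{equation}\label{conc}
\PP^\phi(|T_j+j\tau|>7a)\le Ce^{-ca4^j},\qquad a\ge1 .
\end{equation}

\emph{Step 4: a uniform bound.} The function $u_N(t,x)=e^{-\lambda_0t}q(t+N\tau,y_N,x)$ solves the Dirichlet heat equation for $t>-N\tau$. The position of the process at time $t$ has density $e^{\lambda_0t}u_N(t,\cdot)\phi$. We show that $\norm{u_N(t)}_\infty$ is bounded independently of $N$ when $t\ge1-N\tau$.

For $j>k_0$, $y\in\Sigma_j$ and $r\ge1$, write $\PP_y^\phi(X_r\in dx,\,H_{j-1}>r-1)$ as $q_j(r,y,x)\phi(x)\,dx$. Then
\[
q_j(r,y,x)=\frac{e^{\lambda_0r}}{\phi(y)}\,w(r-1,y),\qquad
w(r',y)=\EE_y\bigl[p(1,X_{r'},x);\,H_{j-1}\wedge\zeta>r'\bigr].
\]
The function $w$ is caloric in $\Omega_{j-1}$ and vanishes on the walls. By \eqref{expmom}, it is at most $C\exp(-\theta4^{j-1}r')$. Reflect $w$ oddly in the walls of the row and use interior derivative estimates at scale $\rho_j$. For $y\in\Sigma_j$ and $r'\ge4^{-j}$ this improves the bound by the factor $C\chi(y)$. For $r'<4^{-j}$ the same conclusion follows from $w\le p(r'+1,y,x)\le C\chi(y)$, which is proved in the same way. With \eqref{philow} we get
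\[
q_j(r,y,x)\le\exp\bigl(C4^j-c4^j(r-1)\bigr).
\]
Similarly, since $e^{\lambda_0r}p(r,y,x)$ is bounded for $r\ge\frac12$, we have $q(r,y,x)\le C$ for $y\in\Sigma_{k_0}$ and $r\ge1$.

Decompose according to the least $j\in[k_0,N]$ with $T_j\le t-1$, and apply the strong Markov property at $T_j$. This gives
\[
e^{\lambda_0t}u_N(t,x)\le C+\sum_{j=k_0+1}^N\EE^\phi\Bigl[\exp\bigl(C4^j-c4^j(t-1-T_j)\bigr);\,T_j\le t-1\Bigr].
\]
Each term is at most $e^{C4^j}$. Put $a_j=(t-1+j\tau)/14$. If $a_j\ge1$, then either $t-1-T_j\ge7a_j$ or $T_j+j\tau>7a_j$. By \eqref{conc}, the $j$-th term is then at most $C\exp((C-ca_j)4^j)$. As $a_j\to\infty$, the sum is bounded independently of $N$.

\emph{Step 5: conclusion.} By compactness, a subsequence of $u_N$ converges in $L^2$, for every $t$, to a nonnegative global solution $u$ that is bounded on each set $[t,\infty)\times\Omega$. We have $e^{\lambda_0t}\int_\Omega u(t)\phi=1$, so $u$ is positive. The process stays in $\Omega_{k_0}$ until time $T_{k_0}$, so by \eqref{conc}
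\[
e^{\lambda_0t}\int_{\Omega\setminus\Omega_{k_0}}u(t)\phi\le\sup_N\PP^\phi(T_{k_0}\le t)\longrightarrow0\qquad(t\to-\infty).
\]
Thus $u$ is not a multiple of $e^{-\lambda_0t}\phi$, and by Proposition~\ref{huska} it is not tame.

If the translates of $u$ spanned a finite-dimensional space, then so would the functions $u(t)$, $t\in\R$. Their span is invariant under the self-adjoint injective heat semigroup. So $u$ would be a finite sum of terms $e^{-\lambda_it}\phi_i$, and hence tame, a contradiction.
\end{proof}

The second example shows that in the planar case of Theorem~\ref{main} the matrix $A$ cannot be allowed to depend on $t$. It also shows that for $n=2$ the condition $k\in L^1$ cannot be weakened to $k\in L^p$ for all $p<1$.

\begin{TB}
There is a bounded Jordan domain $\Omega\subset\R^2$, with Lipschitz boundary except at one point and with $k\in L^p(\Omega)$ for all $p<1$, and there is a bounded, symmetric, uniformly elliptic matrix $A(t,x)$, such that the Dirichlet problem for $u_t=\diver(A\nabla u)$ has two linearly independent positive global solutions.
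\end{TB}
\begin{proof}
\emph{Step 1: the domain.} It is a chain of rooms and corridors. For $j\ge1$ put $s_j=4^j$ and $I_j=[s_j-1,s_j+1]$, and let
\[
h(s)=40\sum_{j\ge1}2^{-j}\sech(s-s_j),\qquad s\in\R .
\]
Then $h$ is bounded and integrable, $|h'|\le h$, $h^2\ge400/s_j$ on $I_j$, and $h(s)^2\le C/(1+s)$ for $s\ge0$. Let $\Omega$ be the image of $\R\times(-1,1)$ under the map
\[
(s,\eta)\mapsto(x_1,x_2)=\Bigl(\int_{-\infty}^sh,\ \eta h(s)\Bigr).
\]
As a function of $x_1$, the half-width $h$ is $1$-Lipschitz and vanishes at both ends of a bounded interval. The end $s=-\infty$ is a right-angled corner, since $h'/h\to1$ there. The end $s=+\infty$ is the exceptional point. We have $dx=h^2\,ds\,d\eta$ and $k\le C\bigl(1+|s|+|\log(1-|\eta|)|\bigr)$. Since $\sum_j2^{-j}s_j^{p/2}<\infty$ for $p<1$, it follows that $k\in L^p$ for $p<1$.

For a function $a(t,s)$ lying between two positive constants, define the symmetric matrix $A$ by
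\[
A\xi\cdot\xi=\bigl(\xi_1+\eta(h'/h)\,\xi_2\bigr)^2+a\,\xi_2^2 .
\]
It is bounded and uniformly elliptic, and $A\nabla u\cdot\nabla v\,dx=(u_sv_s+au_\eta v_\eta)\,ds\,d\eta$. Hence $u=f(t,s)\cos(\pi\eta/2)$ solves the equation precisely when
\[
\mathcal Lf:=f_{ss}-h^2f_t=\tfrac{\pi^2}4\,af .
\]
We construct $f>0$ for $t\le0$ with $f\le\mathcal Lf\le Cf$, and then \emph{define} $a$ by this relation. For $t>0$ we put $a=1$ and continue the solution forward.

\emph{Step 2: the function $f$.} Let $\psi$ be smooth, with $0\le\psi''\le1$, $\psi(r)=0$ for $r\le-1$ and $\psi(r)=r$ for $r\ge1$. Let $\beta$ be smooth, with $0\le\beta\le1$, $\beta=0$ on $(-\infty,2]$ and $\beta=1$ on $[\frac52,\infty)$. Define $\gamma_j(t)>0$ by
\[
\gamma_j=1\quad\text{for }t\le2-j,\qquad\gamma_j'=-\beta(t+j)\frac{14s_j\gamma_j}{1+s_j\gamma_j}.
\]
Then $|\gamma_j'|\le14\min\{1,s_j\gamma_j\}$. For $t\ge\frac52-j$ we have $\gamma_j'\le-7$ as long as $s_j\gamma_j\ge1$. So for $t\ge3-j$ we have $s_j\gamma_j\le1$, and therefore
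\begin{equation}\label{gam}
-\gamma_j'/\gamma_j\ge7s_j,\qquad\gamma_j(t)\le e^{-7s_j(t+j-3)}\qquad(t\ge3-j).
\end{equation}
With $\sigma=4^{-t}$, put
\[
F_j=4s-\psi(s-\sigma)-6\psi(s-s_j),\qquad f_j=10^j\gamma_je^{F_j},\qquad f=\sum_{j\ge1}f_j .
\]
Given $t\le0$, let $m=\lfloor2-t\rfloor\ge2$, so that $\gamma_j(t)=1$ for $j\le m$. For $j\ge m+3$ we have $t+j-3\ge1$ and $F_j\le F_m+6s_j$. By \eqref{gam},
\begin{equation}\label{tail}
10^j(\gamma_j+|\gamma_j'|)e^{F_j}\le C10^js_je^{-s_j}f_m,\qquad j\ge m+3 .
\end{equation}
Thus the series can be differentiated termwise, and $f,f_s,f_{ss},f_t$ are $O(e^{-2|s|})$ locally uniformly in $t$. Cutting off in $s$ shows that $u(t)\in H^1_0(\Omega)$, with norm locally bounded in $t$. Moreover,
\begin{equation}\label{Lf}
\frac{\mathcal Lf_j}{f_j}=\bigl[\partial_s^2F_j+(\partial_sF_j)^2\bigr]+h^2\sigma\,\psi'(s-\sigma)\log4+h^2\frac{|\gamma_j'|}{\gamma_j}.
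\end{equation}
The bracket lies in $[3,16]$ outside $I_j$ and in $[-7,16]$ on $I_j$. The other two terms are nonnegative.

\emph{Step 3: $\mathcal Lf\ge f$.} Outside $I_j$ we have $\mathcal Lf_j\ge3f_j$. The intervals $I_j$ are disjoint, so it remains to deal with the single term $f_j$ at a point $s\in I_j$. There are three cases.
\begin{itemize}
\item If $t\le1-j$, then $\gamma_j=\gamma_{j+1}=1$ and $f_{j+1}\ge10f_j$. Hence $\mathcal L(f_j+f_{j+1})\ge-7f_j+3f_{j+1}\ge f_j+f_{j+1}$.
\item If $1-j\le t\le3-j$, then $s_j/64\le\sigma\le s_j/4$ and $\psi'(s-\sigma)=1$. The second term in \eqref{Lf} is at least $\frac{400}{64}\log4>8$.
\item If $t\ge3-j$, the third term in \eqref{Lf} exceeds $8$ by \eqref{gam}.
\end{itemize}

\emph{Step 4: $\mathcal Lf\le Cf$.} The second term in \eqref{Lf} vanishes unless $s>\sigma-1$, so it is bounded. It remains to bound $\sum_jh^210^j|\gamma_j'|e^{F_j}$. The terms with $j\le m$ vanish, and those with $j\ge m+3$ add up to at most $Cf_m$ by \eqref{tail}. Let $j\in\{m+1,m+2\}$. If $s\le s_m$, then $F_j\le F_m+6$ and $|\gamma_j'|\le14$, so the term is at most $Cf_m$. If $s\ge s_m$, then $h^2\le C/s_j$ and $|\gamma_j'|\le14s_j\gamma_j$, so the term is at most $Cf_j$.

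We have thus obtained a positive global solution $u$. On $I_j$ we have $f(-j,s)\ge e^{4s_j-11}$, so $\norm{u(-j)}\ge\exp(4^j)$ for large $j$. Hence $u$ is not tame, and it is linearly independent of the solution $P$ given by Proposition~\ref{huska}.
\end{proof}

\end{document}
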